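\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\db}{d^{\ast}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dF}{\partial F}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\tu}{\mathsf{u}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Dense $k$-product-free sets in the free group\\ lie in periodic ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
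A subset of a group is $k$-product-free if it contains no solution to $x_1\dotsb x_k=y$. Illingworth, Michel, and Scott proved that such a subset of a free group or semigroup has upper Banach density at most $1/\rho(k)$, where $\rho(k)$ is the least non-divisor of $k-1$. For most $k$ they also described the subsets of the free semigroup that attain this bound.

We show that in the free group exact structure persists far below the extremal density. For $k\ge4$, every $k$-product-free set of density greater than $\max\{1/k,1/(4\rho(k))\}$ is contained in a $k$-product-free union of cosets of a finite-index subgroup. This threshold is best possible for all $k\notin\{5,7,9,11,13\}$, and for $k\ge26$ a single coset suffices. For every $k\ge6$ we also find the exact density above which a $k$-product-free set must lie in an extremal one.
\end{abstract}

\section{Introduction}

A subset $S$ of a (semi)group is \emph{$k$-product-free} if $S^k\cap S=\varnothing$. In the integers one says \emph{$k$-sum-free}. Once the largest density of such a set is known, it is natural to ask how far below that density the sets remain structured. Write
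\[
\rho=\rho(k):=\min\{\ell\in\bZ^+:\ell\nmid k-1\}.
\]
The integers that are $1\bmod\rho$ are $k$-sum-free. \L uczak and Schoen showed that no $k$-sum-free set is denser, as a consequence of the following structure theorem.

\begin{theorem}[\cite{LS97}]\label{thm:LS}
A $k$-sum-free set of positive integers with upper density greater than $1/(k+1)$ lies in a periodic $k$-sum-free set. If its upper density is greater than $2/(k+3)$, then it lies in a $k$-sum-free arithmetic progression.
\end{theorem}

Leader, Letzter, Narayanan, and Walters~\cite{LLNW20} began the study of these questions for words over a finite alphabet. They used the upper Banach density $\db$ that gives the words of each length total weight one (see Section~\ref{sec:density}), and solved the density problem in the free semigroup for $k=2$. Ortega, Ru\'e, and Serra~\cite{ORS23} did the same in the free group. The case of general $k$ is due to Illingworth, Michel, and Scott.

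\begin{theorem}[\cite{IMS25}]\label{thm:IMS}
A $k$-product-free subset $S$ of the free semigroup or the free group has $\db(S)\le1/\rho$. If equality holds in the free semigroup and $k\notin\{3,5,7,13\}$, then the letters can be labelled by $\bZ/\rho\bZ$ so that every word of $S$ has label sum $1$.
\end{theorem}

They pointed out that, in the semigroup, the structural conclusion fails as soon as the density drops below $1/\rho$. They left the structure problem in the free group open, even at density $1/\rho$.

We show that the free group is much more rigid than the semigroup. Throughout, $F$ is the free group on a finite alphabet $\cA$ with $|\cA|\ge2$. A subset of $F$ is \emph{periodic} if it is a union of cosets of a normal subgroup of finite index. Our main theorem is the analogue of Theorem~\ref{thm:LS}.

\begin{theorem}\label{thm:main}
Let $k\ge4$ and let $S\subset F$ be $k$-product-free.
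\begin{enumerate}
\item[\textup{(a)}] If $\db(S)>\max\{\frac1k,\frac1{4\rho}\}$, then $S$ lies in a periodic $k$-product-free set.
\item[\textup{(b)}] If $\db(S)>\max\{\frac2{k+3},\frac1{4\rho}\}$, then $S$ lies in a $k$-product-free coset. More precisely, there are a finite-index subgroup $M$ of $F$, an integer $q\nmid k-1$, and a surjective homomorphism $\chi\colon M\to\bZ/q\bZ$ with $S\subset\chi^{-1}(1)$.
\end{enumerate}
\end{theorem}

The containments are exact: no word of $S$ has to be discarded. The maximum in (a) equals $1/(4\rho)$ unless $k\in\{4,5,6,7,9,11,13\}$. The maximum in (b) equals $1/(4\rho)$ for all $k\ge26$.\footnote{For $\rho\le5$ these are direct checks. Otherwise $\rho\ge7$, and $k-1\ge(\rho-1)(\rho-2)(\rho-3)/2\ge8\rho$.} Neither term in (a) is the one that appears for the integers, and both are needed.

\begin{theorem}\label{thm:sharp}
Let $k\ge4$. If $k\notin\{5,7,9,11,13\}$, then the threshold in Theorem~\ref{thm:main}\textup{(a)} cannot be lowered. For these five values, where the threshold is $1/k$, it cannot be lowered below $1/(k+1)$.
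\end{theorem}

We also determine when the conclusion of Theorem~\ref{thm:IMS} itself holds. Let $\rho_2$ be the second smallest positive integer that does not divide $k-1$.

\begin{theorem}\label{thm:labels}
Let $k\ge4$ and let $S\subset F$ be $k$-product-free with $\db(S)>\max\{\frac1{\rho_2},\frac2{k+3}\}$. Then there is a homomorphism $\chi\colon F\to\bZ/\rho\bZ$ with $S\subset\chi^{-1}(1)$. The threshold equals $1/\rho_2$ for $k\ge6$, and it is best possible for every $k\ne5$.
\end{theorem}

The proof models $S$ by a family of subsets of a compact group, indexed by the ways in which a long word can begin and end. The map from words to this group need not be a homomorphism. We show that whenever two words of $S$ can cancel against each other, this defect makes product sets grow. A set whose words never cancel occupies at most a quarter of the possible pairs of ends, which explains the term $1/(4\rho)$.

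In Section~\ref{sec:density} we define the density and state our two technical results, Theorems~\ref{thm:transfer} and~\ref{thm:compact}. Section~\ref{sec:products} collects facts about product sets, and Section~\ref{sec:admissible} proves Theorem~\ref{thm:compact}. We deduce the structure theorems in Section~\ref{sec:structure}. Section~\ref{sec:cocycles} builds the machinery for Theorem~\ref{thm:transfer}, which is proved in Section~\ref{sec:transfer}. The constructions showing sharpness are in Section~\ref{sec:examples}, and Section~\ref{sec:open} contains open problems.

\section{Density and compact models}\label{sec:density}

Let $F(n)$ be the set of reduced words of length $n$, and give a word $x$ the weight $\mu(x):=1/|F(|x|)|$. For an interval $I\subset\bZ^+$ put
\[
d^I(S):=|I|^{-1}\sum_{x\in S,\ |x|\in I}\mu(x).
\]
The \emph{upper Banach density} $\db(S)$ is the limit superior of $d^I(S)$ as $|I|$ and $\min I$ tend to infinity.

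The letter $K$ always denotes a compact metrisable group, and $|\cdot|$ denotes its Haar probability measure, also when $K$ is finite. The subsets of $K$ that we multiply are non-empty and $\sigma$-compact, so their products are measurable. We write $N$ for a closed normal subgroup of $K$ containing the identity component. Thus $K/N$ is profinite.

A set $Z\subset K$ is \emph{saturated} if $ZN=Z$. Any product with a saturated factor is saturated. A compact set $J\subset N$ is \emph{expanding} if, for all $X,Y\subset K$,
\[
XJY\text{ is saturated}\quad\text{or}\quad|XJY|\ge|X|+|Y|.
\]
A two-sided translate of an expanding set is expanding, provided that it lies in $N$.

A \emph{pattern} is a sequence $t\in\{\ta,\tb,\tu\}^k$ with $t_1=t_k=\ta$ in which each $\tb$ comes directly after an $\ta$. The symbols $\ta$ and $\tb$ stand for two kinds of typical long word in $S$, while $\tu$ stands for an arbitrary word of $S$. Given a non-empty set $R\subset\{\ta\tb,\tb\ta\}$, we say that position $p$ \emph{cancels} if $t_{p-1}t_p\in R$.

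\begin{definition}[admissible pair]\label{def:admissible}
Let $U\subset K$ be closed and saturated. A pair of sets $B,B'\subset U$ is \emph{admissible} with rule $R$ if the following holds. For every pattern $t$ and every choice of elements $u_p\in U$, there are non-empty compact sets $J_p\subset N$, expanding whenever $p$ cancels, such that
\[
BZ_2\dotsb Z_k\cap B=\varnothing,\qquad\text{where}\quad
Z_p=\begin{cases}J_pB&\text{if }t_p=\ta,\\ J_pB'&\text{if }t_p=\tb,\\ \{u_p\}&\text{if }t_p=\tu.\end{cases}
\]
The \emph{weight} of the pair is $(|B|+\min\{|B|,|B'|\})/2$ if $R=\{\ta\tb,\tb\ta\}$, and $|B|/2$ otherwise.
\end{definition}

\begin{theorem}\label{thm:transfer}
Let $S\subset F$ be $k$-product-free with $\db(S)>0$. There are groups $K$ and $N$ as above, a homomorphism $\pi\colon F\to K/N$, a closed saturated set $U\subset K$ whose image contains $\pi(S)$, a probability space $C$, and a measurable function $W\colon C^2\to[0,1]$ with $\int W\ge\db(S)$, such that the following hold for almost all $(c_1,c_2,c_3)\in C^3$. Write $W_{ij}=W(c_i,c_j)$.
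\begin{enumerate}
\item[\textup{(a)}] If $W_{12}>0$, then $K$ has a $k$-product-free subset of measure $W_{12}$.
\item[\textup{(b)}] If $W_{12},W_{21}>0$, then $U$ contains an admissible pair of weight $(W_{12}+W_{21})/2$.
\item[\textup{(c)}] If $W_{12},W_{23}>0$, then $U$ contains admissible pairs of weights $W_{12}/2$ and $W_{23}/2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:compact}
Let $k\ge3$. If a closed saturated set $U$ contains an admissible pair of weight greater than $1/k$, then $U$ is $k$-product-free.
\end{theorem}

\section{Product sets in compact groups}\label{sec:products}

We use three classical results.
\begin{itemize}
\item (Kemperman~\cite[Theorem~1]{Kem64}.) If $X,V\subset K$ and $|XV|<|X|+|V|$, then $XV$ is a union of cosets of an open normal subgroup.
\item (Kemperman and Wehn~\cite{Kem56}.) In a finite group, each element of $XV$ has at least $\#X+\#V-\#(XV)$ representations as $xv$ with $x\in X$ and $v\in V$.
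\item (Hamidoune~\cite{Ham84}; see also \cite[Section~5]{Ham08}.) Let a finite group $L$ be generated by a set $V\ni1$, and let $X\subset L$ be non-empty with $XV\ne L$. Then some proper subgroup $H$ satisfies $\min\{|HV|,|VH|\}-|H|\le|XV|-|X|$.
\end{itemize}
The next lemma combines them. For finite groups, part (b) and the last assertion of (c) go back to Olson~\cite{Ols84}. Passing to the opposite group gives the same statements for $VX$.

\begin{lemma}\label{lem:basic}
Let $X,V\subset K$ and $\iota=|XV|-|X|$.
\begin{enumerate}
\item[\textup{(a)}] Every $z\in XV$ satisfies $|\{v\in V:zv^{-1}\in X\}|\ge|V|-\iota$.
\item[\textup{(b)}] If $V'\subset V$ and $|V'|>\iota$, then $XV'=XV$.
\item[\textup{(c)}] Let $v\in V$ and $L=\gen{VV^{-1}}$. If $\iota<|V|$ and $XV\ne XLv$, then there is an open subgroup $H$ such that $|HV|$ or $|VH|$ lies in $[2|H|,|H|+\iota]$. In particular, $\iota\ge|V|/2$.
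\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\iota<|V|$, so $XV=XVN_0$ for some open normal subgroup $N_0$. The Kemperman--Wehn bound in $K/N_0$ gives
\[
|(XN_0)^{-1}z\cap VN_0|\ge|XN_0|+|VN_0|-|XV|.
\]
Replacing $XN_0$ and $VN_0$ by $X$ and $V$ decreases the left side by at most $|XN_0\setminus X|+|VN_0\setminus V|$. This proves (a), and (b) follows since the set in (a) meets $V'$.

For (c) we may work in $K/N_0$. Split $X$ along the left cosets of $L$, each of which is preserved by right multiplication by $Vv^{-1}$. For some non-empty piece $X'$, the set $X'Vv^{-1}$ is not the whole coset, and $|X'V|-|X'|\le\iota$. Hamidoune's theorem gives a proper subgroup $H$ of $L$. As $Vv^{-1}$ generates $L$ and contains $1$, it meets at least two cosets of $H$ on either side. So $H$ or $v^{-1}Hv$ is as required.
\end{proof}

For $U\subset K$ and $u\in U$ we write
\[
L:=\gen{UU^{-1}},\qquad L_\infty:=\gen{u^{-i}Lu^i:i\in\bZ}.
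\]
Then $U\subset uL_\infty$, and this coset is $k$-product-free exactly when $u^{k-1}\notin L_\infty$. Repeated multiplication by $U$ may stall for several steps. The next lemma shows that the lost growth is made up afterwards.

\begin{lemma}\label{lem:growth}
Let $K$ be finite, $X_j=X_0U^j$ for $0\le j\le n$, and $0<\lambda\le|L|/2$. Call step $j$ \emph{short} if $|X_j|<|X_{j-1}|+\lambda$. Suppose that $X_j=X_{j-1}Lu$ for every short step, and that $X_nL_\infty\ne X_n$. Let $s\ge0$ be the number of consecutive short steps at the end. Then $|X_n|\ge|X_0|+(n-s)\lambda$. If $s\ge1$, then also $1-|X_n|\ge2^{s-1}|L|$.
\end{lemma}

\begin{proof}
Put $M_r=\gen{u^{-i}Lu^i:1\le i\le r}$. We claim that if step $j$ is the $r$th in a run of short steps, then $X_jM_r=X_j$ and $|M_r|\ge2^{r-1}|L|$. This holds for $r=1$ by hypothesis. Suppose that it holds for $r$ and that $j<n$.

If $L\subset M_r$, then $uM_ru^{-1}\subset M_r$, so $M_r=L_\infty$ and $X_nL_\infty=X_n$. This is excluded. Hence $M^+=\gen{M_r,L}$ and $V=M_rU$ both have measure at least $2|M_r|$. We have $X_{j+1}=X_jV$ and $\gen{VV^{-1}}=M^+$. By Lemma~\ref{lem:basic}(c), either $|X_{j+1}|-|X_j|\ge|M_r|$, or $X_{j+1}=X_jM^+u$, in which case the increase is a multiple of $|M_r|$.

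So there are two possibilities. The increase may be zero, and then $X_{j+1}$ is right-invariant under $u^{-1}M^+u=M_{r+1}$, which proves the claim. Otherwise it is at least $|M_r|\ge2^r\lambda\ge(r+1)\lambda$, which pays for this step and the whole run before it. Finally, if $s\ge1$, then the complement of $X_n$ contains a coset of $M_s$.
\end{proof}

\begin{proposition}\label{prop:coset}
Let $U\subset K$ be $k$-product-free with $|U|>2/(k+3)$. Then there are an open subgroup $M$, an integer $q\nmid k-1$, and a continuous homomorphism $\chi\colon M\to\bZ/q\bZ$ with $U\subset\chi^{-1}(1)$. Consequently, every $k$-product-free subset of $K$ has measure at most $1/\rho$.
\end{proposition}

\begin{proof}
Since $|U^k|\le1-|U|<k|U|$, some $j<k$ has $|U^{j+1}|<|U^j|+|U|$. So $U^k$ is invariant under an open normal subgroup $N_0$, and $UN_0$ is $k$-product-free. We may therefore assume that $K$ is finite. It suffices to show that $u^{k-1}\notin L_\infty$, as we can then take $M=\gen uL_\infty$ and $\ker\chi=L_\infty$.

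Suppose that $u^{k-1}\in L_\infty$. Since $u\notin U^k$ and $1\notin U^{-1}U^k$, neither of these sets is right-invariant under $L_\infty$. By Lemma~\ref{lem:basic}(c), we may apply Lemma~\ref{lem:growth} with $\lambda=|U|/2$.

If $|L|\ge2|U|$, take $X_0=U$ and $n=k-1$. The complement of $X_n$ contains $U$, and has measure at least $2^{s+1}\lambda$ when $s\ge1$. So its measure is at least $(s+2)\lambda$.

If $|L|<2|U|$, then $U^{-1}U=u^{-1}Lu$. Take $X_0=U^{-1}$ and $n=k$. The complement of $X_n$ contains a coset of $u^{-1}Lu$, and has measure at least $2^s\lambda$ when $s\ge1$. So its measure is at least $(s+1)\lambda$.

In both cases $1\ge(k+3)\lambda$, a contradiction. The last assertion follows because $|\chi^{-1}(1)|\le1/q\le1/\rho$ and $2/(k+3)\le1/\rho$. The latter holds as $k-1\ge(\rho-1)(\rho-2)\ge2\rho-4$.
\end{proof}

\section{Structure of admissible pairs}\label{sec:admissible}

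In this section we prove Theorem~\ref{thm:compact}. Fix $k\ge3$ and a closed saturated set $U$. Call $B\subset K$ \emph{thick} if there is an open subgroup $H\supset N$ such that $|HB|$ or $|BH|$ is less than $|B|+\min\{|H|,|B|\}$. We first handle sets that are thick or saturated. No cancellation is needed for these.

\begin{proposition}\label{prop:thick}
Let $B\subset U$ be thick or saturated, with $\delta:=|B|>1/k$. Suppose that $U^{k-2}$ is disjoint from every saturated subset of $B^{-1}BB^{-1}$. Then $U$ is $k$-product-free.
\end{proposition}

\begin{proof}
We begin with two properties of $B$.
\begin{enumerate}
\item[(P1)] If $y,z\in BN$, then $y^{-1}zN\subset B^{-1}B$ or $zy^{-1}N\subset BB^{-1}$.
\item[(P2)] There are saturated sets $X,Y$ with $XY\subset B^{-1}B$ and $|X|+|Y|\ge2\delta$.
\end{enumerate}
Both are clear if $B$ is saturated. If $B$ is thick, we may assume that the inequality holds for $HB$, by passing to the opposite group if necessary. Split $B$ into non-empty pieces along the right cosets of $H$. Any two distinct pieces have total measure greater than $|H|$, and some piece has measure greater than $|H|/2$. Hence $y^{-1}Hz\subset B^{-1}B$ if $Hy\ne Hz$, and $H\subset BB^{-1}$. This gives (P1). For (P2), let $X=(HB)^{-1}$ and let $Y$ be the union of the cosets that are more than half filled by $B$. At most one other coset meets $B$, so $|X|+|Y|\ge2\delta$.

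\emph{Case 1: $\iota:=|U^{j+1}|-|U^j|<\delta$ for some $1\le j\le k-2$.} Lemma~\ref{lem:basic}(b) gives $U^{j+1}=U^jB=BU^j$, and so $U^{k-1}=U^{k-2}B=BU^{k-2}$. Therefore
\begin{equation}\label{eq:miss}
U^{k-1}\text{ meets no saturated subset of }B^{-1}B\text{ or of }BB^{-1}.
\end{equation}
Suppose that $D_0:=U\cap U^k$ contains an element $z=u_1\dotsb u_k$, where $u_i\in U$. Put
\[
D_1:=\{y\in U:y^{-1}z\in U^{k-1}\},\qquad D_2:=\{y\in U:zy^{-1}\in U^{k-1}\}.
\]
Each $D_i$ has measure at least $|U|-\iota$. For $D_1$ and $D_2$, apply Lemma~\ref{lem:basic}(a) to the product of the first or last $j+1$ factors of $z$. For $D_0$ we use disjoint translates, in the manner of \L uczak and Schoen~\cite{LS97}: the subsets $zU^j$ and $u_1\dotsb u_j(U\setminus D_0)$ of $U^{j+1}$ are disjoint, because $u_{j+1}\dotsb u_kU^j\subset U^k$.

Let $\beta(y)$ be the proportion of the coset $yN$ that lies in $B$, so that $\int_U\beta=\delta$. If $y\in D_1\cup D_2$, then $\beta(y)+\beta(z)\le1$ by \eqref{eq:miss}. If $\beta(y)$ and $\beta(z)$ are positive, then $y\notin D_1\cap D_2$ by (P1) and \eqref{eq:miss}. Given $\varepsilon>0$, choose $z$ with $\beta(z)\ge\sup_{D_0}\beta-\varepsilon$, and put $\gamma=\min\{\beta(z),1/2\}$. Then
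\[
1-\beta+\varepsilon\ge(1-2\gamma)1_{D_0}+\gamma1_{D_1}+\gamma1_{D_2}\qquad\text{on }U.
\]
Indeed, this is trivial at points with $\beta(y)=0$. At other points the right side is at most $\gamma1_{D_1\cup D_2}$ if $y\notin D_0$ or $\gamma=1/2$. In the remaining case it is at most $1-\gamma$, and $\beta(y)\le\gamma+\varepsilon$. Integrating gives $|U|-\delta+\varepsilon\ge|U|-\iota$, which is false for small $\varepsilon$.

\emph{Case 2: there is no such $j$.} Then $|U^{k-2}|\ge(k-2)\delta$. With $X,Y$ as in (P2), the set $XYB^{-1}$ misses $U^{k-2}$, so its measure is less than $2\delta\le|X|+|Y|$. By Lemma~\ref{lem:basic}(b), $XYu^{-1}=XYB^{-1}$ for every $u\in B$. Thus $XY$ is right-invariant under $Q:=\gen{B^{-1}B}$, and so $XY=Q$. In particular, $Q$ is an open subgroup with $|Q|\ge\delta$. Fix $u\in B$. We have shown that
\[
Qu^{-1}\cap U^{k-2}=\varnothing.
\]
We may now factor out the normal core of $Q$ and assume that $K$ is finite. The group $L=\gen{UU^{-1}}$ contains $\gen{BB^{-1}}=uQu^{-1}$. If they are equal, then $U\subset uQ$, so $U^{-1}UU^{-1}\subset Qu^{-1}$ and $U$ is $k$-product-free.

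Otherwise $|L|\ge2|Q|$. Let $X_0=Q$, $\lambda=|Q|$, and $n=k-2$. Each $X_j=QU^j$ is a union of right cosets of $Q$. So a short step has $X_{j-1}U=X_{j-1}u$, and hence $X_j=X_{j-1}Lu$. Also $X_n$ misses $Qu^{-1}$. If $X_nL_\infty\ne X_n$, then Lemma~\ref{lem:growth} gives
\[
1\ge|Q|+(k-2-s)|Q|+(s+1)|Q|\ge k\delta,
\]
which is false. So $X_n$ contains $u^{k-2}L_\infty$. It does not contain $u^{-1}$, so $u^{k-1}\notin L_\infty$ and $U$ is $k$-product-free.
\end{proof}

Sets that are not thick grow quickly once a saturated set is added to them.

\begin{lemma}\label{lem:thin}
Suppose that $B$ is not thick. Let $V=B\cup B'N$ and $\theta=(|B|+\min\{|B|,|B'|\})/2$. If $XV$ is not saturated, then $|XV|\ge|X|+\theta$.
\end{lemma}

\begin{proof}
Suppose not. As $N\subset\gen{VV^{-1}}$, Lemma~\ref{lem:basic}(c) applies. By symmetry we may assume that an open subgroup $H_0$ satisfies $2|H_0|\le|H_0V|<|H_0|+\theta$. Let $H=H_0N$. The set $H_0V$ consists of $HB'$ and $j$ further right cosets of $H_0$.

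If $j\ge2$, then $|H_0V|-|H_0|\ge(|H_0V|+|HB'|)/2\ge\theta$, a contradiction. If $j=1$, then $HV$ consists of $HB'$ and one further coset of $H$, and $|HV|-|H|=|HB'|<\theta\le|B|$. If $j=0$, then $HV=H_0V$, and $|HV|-|H_0|<|B|$. In the last two cases $|HV|-|B|<\min\{|H|,|HV|/2\}$. Hence $|HV|<|B|+\min\{|H|,|B|\}$ and $B$ is thick, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $(B,B')$ be admissible with rule $R$ and weight $\theta>1/k$, and put $\delta=|B|\ge\theta$. The pattern $\ta\tu\dotsb\tu\ta$ shows that no coset of $N$ in $U^{k-2}$ lies inside $B^{-1}BB^{-1}$. So if $B$ is thick we are done by Proposition~\ref{prop:thick}. Assume that it is not.

Put $Y_\ta=BN$, $Y_\tb=B'N$, and $Y_\tu=U$. Call a pattern $t$ \emph{solvable} if there are $y_p\in Y_{t_p}$ with $y_1\dotsb y_k\in BN$. If $\ta\tu\dotsb\tu\ta$ is not solvable, then Proposition~\ref{prop:thick} applies to $BN$ and we are done. Otherwise let $t$ be the lexicographically first solvable pattern for the order $\tb<\ta<\tu$, with solution $y_1,\dotsc,y_k$. We derive a contradiction.

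Take the sets $Z_p$ from Definition~\ref{def:admissible}, with $u_p=y_p$, and enlarge them to
\[
V_p:=\begin{cases}Z_p\cup BN&\text{if }t_p=\tu,\\ Z_p\cup B'N&\text{if }t_{p-1}=t_p=\ta\text{ and }p<k,\\ Z_p&\text{otherwise.}\end{cases}
\]
Let $X_1=B$ and $X_p=X_{p-1}V_p$. Then $X_k\cap B=\varnothing$. Indeed, a product lying in $B$ must use a factor from some $V_p\setminus Z_p$. Take the first such $p$. Lowering $t_p$ by one in our order, and putting $\tu$ in positions $p+1,\dotsc,k-1$, gives an earlier solvable pattern.

The set $X_p$ meets the coset $y_1\dotsb y_pN$. It cannot contain this coset, as $X_k$ would then meet $B$. So no subset of $X_p$ that meets this coset is saturated. The increments $\Delta_p:=|X_p|-|X_{p-1}|$ are non-negative and satisfy the following bounds.
\begin{enumerate}
\item[(i)] If $t_p=\tu$, then $\Delta_p\ge|BN|$. This is Lemma~\ref{lem:basic}(b), as $X_{p-1}BN\ne X_p$.
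\item[(ii)] If $t_{p-1}t_p=\tu\ta$, then $\Delta_p\ge2\delta-|BN|$. To see this, write $X_p=X'B$ with $X'=X_{p-1}J_p$, and choose $z\in X_p$ and $n\in N$ with $zn\notin X_p$. If $y\in B$ and $zy^{-1}\in X'$, then $yn\in BN\setminus B$. Now apply Lemma~\ref{lem:basic}(a).
\item[(iii)] If $t_{p-1}t_p=\ta\ta$ and $p<k$, then $\Delta_p\ge\theta$. This is Lemma~\ref{lem:thin}, applied to $X_{p-1}n$ for any $n\in J_p$.
\item[(iv)] If $p$ cancels, then $\Delta_p\ge|B|$ when $t_p=\ta$, and $\Delta_p\ge|B'|$ when $t_p=\tb$. This holds because $J_p$ is expanding.
\item[(v)] If $p$ cancels and $t_pt_{p+1}=\tb\ta$, then $\Delta_p+\Delta_{p+1}\ge\delta$. This holds because $X_{p+1}=X_{p-1}J_p(B'J_{p+1}B)$.
\end{enumerate}

Cut $t_2\dotsb t_k$ after every $\ta$. The resulting blocks have the form $\ta$, $\tb\ta$, $\tu^i\ta$, or $\tb\tu^i\ta$, with $i\ge1$. We claim that a block of length $\ell$ has total increment at least $\ell\theta$, unless it is a single $\ta$ in position $k$.

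For $\ta$ this is (iii). By (i) and (ii), a segment $\tu^i\ta$ contributes at least $(i+1)\delta$. If $R=\{\ta\tb,\tb\ta\}$, then by (iv) a block $\tb\tu^i\ta$ with $i\ge0$ contributes at least $|B'|+(i+1)\delta\ge(i+2)\theta$. For the other rules $\theta=\delta/2$. A block $\tb\ta$ then contributes at least $\delta$ by (iv) or (v), and a block $\tb\tu^i\ta$ contributes at least $(i+1)\delta\ge(i+2)\theta$. This proves the claim. Hence
\[
1\ge|B|+|X_k|\ge2\delta+(k-2)\theta\ge k\theta,
\]
a contradiction.
\end{proof}

\section{Structure of $k$-product-free sets}\label{sec:structure}

We now deduce our structure theorems, assuming Theorem~\ref{thm:transfer}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:transfer}, and suppose first that $U$ is not $k$-product-free. By Theorem~\ref{thm:compact}, every admissible pair has weight at most $1/k$. By Proposition~\ref{prop:coset}, $W\le1/\rho$ almost everywhere.

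View $W$ as a weighted directed graph on $C$. Let $C_0$ be the set of points with in-degree zero, $C_2$ the set of points with positive in-degree and positive out-degree, and $C_1$ the rest. Let $p_i$ be the measure of $C_i$. Up to a null set, $W$ is supported on $(C_0\cup C_2)\times(C_1\cup C_2)$. By Theorem~\ref{thm:transfer}(c), $W_{12}\le2/k$ for almost all pairs with an end in $C_2$. Together with part (b), this gives $W_{12}+W_{21}\le2/k$ almost everywhere on $C_2^2$. Therefore
\[
\db(S)\le\frac{p_0p_1}\rho+\frac{2p_2(p_0+p_1)+p_2^2}k\le\frac{(1-p_2)^2}{4\rho}+\frac{1-(1-p_2)^2}k\le\max\Bigl\{\frac1{4\rho},\frac1k\Bigr\},
\]
contrary to the hypothesis of (a).

So $U$ and $U^k$ are disjoint compact saturated sets. As $K/N$ is profinite, they have disjoint images in some finite quotient of $K/N$. The image of $U$ there pulls back to a periodic $k$-product-free subset of $F$ containing $S$. This proves (a).

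The density of a periodic set is the proportion of cosets that it contains (see Remark~\ref{rmk:haar}). Since $2/(k+3)>1/k$, part (b) follows from (a) and Proposition~\ref{prop:coset}, applied in a finite quotient of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}, apart from sharpness]
As $\rho_2\le2\rho$, Theorem~\ref{thm:main}(b) gives $M$, $q$, and $\chi$. The coset $\chi^{-1}(1)$ has density $1/n$, where $n=q[F:M]$. So $n<\rho_2$ and $n\nmid k-1$, which forces $n=\rho$. As $q\ge\rho$, we get $q=\rho$ and $M=F$.

If $k\ge6$, then $\lfloor(k+1)/2\rfloor$ and $\lfloor(k+3)/2\rfloor$ lie strictly between $(k-1)/2$ and $k-1$. Hence $\rho_2\le(k+3)/2$.
\end{proof}

\section{Cocycles on the boundary}\label{sec:cocycles}

In this section we construct $K$, $N$, and $\pi$. We work with stationary means, as in Furstenberg and Glasner~\cite{FG10} and Bj\"orklund~\cite{Bj18}. The method of extracting a compact group from an invariant kernel is that of Furstenberg~\cite{Fur77} and Zimmer~\cite{Zim76}. Identities between measurable functions are meant almost everywhere.

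Choose intervals $I_j$, with $|I_j|$ and $\min I_j$ tending to infinity, such that $d^{I_j}(S)\to\db(S)$. Limits in $j$ are taken along a fixed non-principal ultrafilter. For bounded $f\colon F\to\bR$ put
\[
m(f):=\lim_j|I_j|^{-1}\sum_{|x|\in I_j}\mu(x)f(x).
\]
We write $m_x$ to indicate the variable.

Let $\dF$ be the space of infinite reduced words, with the uniform probability measure $\nu$. For $v\in F$ let $D_v(x)=(2|\cA|-1)^{|x|-|v^{-1}x|}$. This depends only on the first $|v|$ letters of $x$, so it is also defined on $\dF$, where it equals $d(v\nu)/d\nu$. Since $|I_j|\to\infty$, a change of variables gives
\begin{equation}\label{eq:change}
m_x\bigl(f(vx)\bigr)=m_x\bigl(f(x)D_v(x)\bigr),\qquad m_x\bigl(f(xv^{-1})\bigr)=m_x\bigl(f(x)D_v(x^{-1})\bigr).
\end{equation}
By symmetry, the average of $D_v$ over $v\in F(n)$ is $1$ on $\dF$. So $v\xi$ has law $\nu$ whenever $v$ is uniform on $F(n)$ and $\xi\sim\nu$ is independent of $v$.

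\begin{remark}\label{rmk:haar}
Let $F$ map homomorphically onto a dense subgroup of a compact group, and let $\lambda$ be the image of $m$. For continuous $f$, the value of $g\mapsto\int f(gx)\,d\lambda(x)$ at $g$ is the average of its values at $gv$ over $v\in F(1)$. By the maximum principle this function is constant. So $\lambda$ is Haar measure, whatever the intervals $I_j$.
\end{remark}

Call a probability space $(Y,\lambda)$ with an $F$-action \emph{conformal} if it has an equivariant map $y\mapsto y^+\in\dF$ with law $\nu$ such that $d(v\lambda)/d\lambda(y)=D_v(y^+)$. The conditional measures over $\dF$ then satisfy $v\lambda_\xi=\lambda_{v\xi}$. The following property of the boundary is standard; compare~\cite{BF14}.

\begin{lemma}\label{lem:ergodic}
If $Y$ is conformal, then every invariant function on $\dF\times Y$ is independent of the first coordinate. In particular, $\dF$ and $\dF\times\dF$ are ergodic.
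\end{lemma}

\begin{proof}
Let $G$ be bounded and invariant, and put $g(y)=\int G(\eta,y)\,d\nu(\eta)$. Then $g(v^{-1}y)=\int G(\eta,y)D_v(\eta)\,d\nu(\eta)$. So $g$ is the average of its translates by $F(1)$. The squared $L^2$-norms of these translates average to $\|g\|_2^2$, so by strict convexity $g$ is invariant. Thus $G(\cdot,y)-g(y)$ is orthogonal to every $D_v$.

If $v'$ is $v$ without its last letter, then $D_v-D_{v'}/(2|\cA|-1)$ is a positive multiple of the indicator of the words beginning with $v$. So the $D_v$ span a dense subspace of $L^1(\nu)$, and $G(\cdot,y)=g(y)$.
\end{proof}

Let $\cB$ be a separable closed unital subalgebra of the bounded real functions on $F$ with the following properties. It contains $1_S$, the indicators of points, and the indicators of the sets of words with a given prefix or suffix. It is closed under left and right translation, and under the map sending $g$ to $x\mapsto m_y(1_S(xy)g(y))$. Such an algebra is obtained by closing up countably many times.

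Write $\cB=C(\Omega)$. Then $\Omega$ is a metrisable compactification of $F$ with commuting left and right actions, and $m$ defines a probability measure on it. The maps $x\mapsto x$ and $x\mapsto x^{-1}$ extend to continuous maps $x\mapsto x^+$ and $x\mapsto x^-$ from $\Omega$ to $F\cup\dF$. By \eqref{eq:change}, $\Omega$ is conformal for the action $x\mapsto vx$ with the map $x^+$, and for the action $x\mapsto xv^{-1}$ with the map $x^-$. Let $m^+_\xi$ and $m^-_\eta$ be the corresponding conditional measures.

The bilinear form $m_xm_y\bigl(f(x)g(y)1_S(xy)\bigr)$ on $\cB$ is bounded by $\|f\|_1\|g\|_1$. It therefore equals $\iint\kappa(x,y)f(x)g(y)\,dm\,dm$ for a bounded kernel $\kappa$ on $\Omega^2$. Since $xv^{-1}\cdot vy=xy$, applying \eqref{eq:change} in both variables shows that
\[
\kappa(xv^{-1},vy)=\kappa(x,y).
\]
Let $T(\eta,\xi)\colon L^2(m^+_\xi)\to L^2(m^-_\eta)$ be the Hilbert--Schmidt operator with kernel $\kappa$.

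A \emph{cocycle} is a measurable map $\alpha\colon F\times\dF\to K$ with $\alpha(vw,\xi)=\alpha(v,w\xi)\alpha(w,\xi)$. It is \emph{ergodic} if the action $v(\xi,g)=(v\xi,\alpha(v,\xi)g)$ on $\dF\times K$ is ergodic. We use the Mackey--Zimmer theorem~\cite[Corollary~3.8]{Zim76}: for any cocycle $\alpha$ into a compact metrisable group there is a measurable $p$ such that $p(v\xi)\alpha(v,\xi)p(\xi)^{-1}$ is an ergodic cocycle into a closed subgroup.

\begin{proposition}\label{prop:cocycle}
There are a closed subgroup $K$ of a countable product $\prod_iO(d_i)$ of orthogonal groups, ergodic cocycles $\alpha,\alpha^-$ into $K$, and measurable maps $P\colon\dF^2\to K$ and $e_i\colon\Omega\to\bR^{d_i}$ such that
\begin{equation}\label{eq:P}
P(v\eta,v\xi)=\alpha^-(v,\eta)P(\eta,\xi)\alpha(v,\xi)^{-1},\qquad e_i(vy)=\alpha(v,y^+)e_i(y),
\end{equation}
and the coordinates of the $e_i$ form an orthonormal basis of $(\ker T(\eta,\xi))^\perp$. Moreover, $(\alpha^-,\alpha)$ is an ergodic cocycle into a closed subgroup $\Lambda\subset K^2$ that projects onto both factors.
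\end{proposition}

\begin{proof}
The kernel of $T^*T$ is $\int\kappa(x,y)\kappa(x,y')\,dm^-_\eta(x)$. This is an invariant function on $\dF\times Y$, where $Y$ is $\Omega^2$ with the conformal measure $\int m_\xi^+\otimes m_\xi^+\,d\nu(\xi)$. By Lemma~\ref{lem:ergodic}, $T^*T$ depends only on $\xi$. Similarly, $TT^*$ depends only on $\eta$. By ergodicity, the distinct non-zero singular values $\sigma_i$ of $T$ and their multiplicities $d_i$ are constant.

Choose orthonormal bases $e_i$ and $e_i^-$ of the $\sigma_i^2$-eigenspaces of $T^*T$ and $TT^*$, measurably in $\xi$ and $\eta$ respectively. The two actions of $F$ carry eigenspaces isometrically to eigenspaces, and so define cocycles $\alpha$ and $\alpha^-$ into $\prod_iO(d_i)$. Let the $i$th coordinate of $P$ be the matrix of $\sigma_i^{-1}T$ in these bases. Then \eqref{eq:P} holds. By the Mackey--Zimmer theorem we may change bases so that $(\alpha^-,\alpha)$ is ergodic into a closed subgroup $\Lambda$. Let $K^-$ and $K$ be its projections, into which $\alpha^-$ and $\alpha$ are ergodic.

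The coset $K^-P(\eta,\xi)g$ is an invariant function on $\dF\times(\dF\times K)$. By Lemma~\ref{lem:ergodic} and ergodicity it is constant. After a constant change of the bases $e_i^-$, which conjugates $K^-$, this constant is $K^-$ itself. So $P$ takes values in $K^-$, and $K\subset K^-$. In the same way, $g^{-1}P(\eta,\xi)K$ does not depend on $g\in K^-$. This gives $K^-\subset K$.
\end{proof}

The next proposition is the point at which we use cancellation. Let $\nu_{\eta,n}$ be $\nu$ conditioned on agreeing with $\eta$ in the first $n$ letters. By martingale convergence, any measurable map $f$ from $\dF$ to a separable metric space is \emph{approximately continuous} at almost every $\eta$. This means that $f(\xi)\to f(\eta)$ in probability when $\xi\sim\nu_{\eta,n}$ and $n\to\infty$. Define
\[
E_\eta:=\bigl\{g\in K:\limsup_n\nu_{\eta,n}\{\xi:P(\eta,\xi)\in O\}>0\text{ for every open }O\ni g\bigr\}.
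\]
This set is closed and depends measurably on $\eta$. By compactness it is non-empty, and the distance from $P(\eta,\xi)$ to $E_\eta$ tends to $0$ in probability when $\xi\sim\nu_{\eta,n}$.

\begin{proposition}\label{prop:cancel}
There are a closed normal subgroup $N$ containing the identity component, an expanding set $E\subset N$, and a homomorphism $\pi\colon F\to K/N$ for which the following holds after measurable $K$-valued changes of the bases. The map $P$ takes values in $N$, both $\alpha(v,\cdot)$ and $\alpha^-(v,\cdot)$ equal $\pi(v)$ modulo $N$, and almost every $E_\eta$ is a two-sided translate of $E$.
\end{proposition}

Such changes of bases preserve everything in Proposition~\ref{prop:cocycle} except its last sentence, which is used only in this proof.

\begin{proof}
An element $v$ maps $\nu_{\eta,n}$ to $\nu_{v\eta,n'}$ for large $n$, with $n'-n$ constant. By \eqref{eq:P} and the approximate continuity of $\alpha(v,\cdot)$, we have $E_{v\eta}=\alpha^-(v,\eta)E_\eta\alpha(v,\eta)^{-1}$. So $h^{-1}E_\eta g$ is an invariant function of $(\eta,(h,g))\in\dF\times\Lambda$, and is constant. That is, $E_\eta$ is a fixed set $E$, and
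\begin{equation}\label{eq:E}
hE=Eg\qquad\text{for all }(h,g)\in\Lambda.
\end{equation}
After a constant change of the bases $e_i^-$ we have $1\in E$. By \eqref{eq:E}, the set $E^{-1}E$ is invariant under conjugation. So the closed subgroup $N$ generated by $E$ and the identity component is normal.

\emph{The set $E$ is expanding.} Given $X,Y\subset K$, let $Y'=\{h:(h,g)\in\Lambda\text{ for some }g\in Y\}$. Then $EY=Y'E$. Also $|Y'|\ge|Y|$, since Haar measure on $\Lambda$ projects to Haar measure on both factors. Suppose that $|XEY|<|X|+|Y|$. By Lemma~\ref{lem:basic}(b), $XY'g=XY'E$ for all $g\in E$, so this set is right-invariant under $E$. By Kemperman's theorem its right stabiliser is open. Hence the stabiliser contains $N$.

\emph{The homomorphism.} We use bars for images in $K/N$, which we give a bi-invariant metric. By \eqref{eq:E}, $\bar\alpha^-=\bar\alpha$. So the distance $r(\eta,\zeta,\xi)$ between $\bar P(\eta,\zeta)\bar P(\zeta,\xi)$ and $\bar P(\eta,\xi)$ is an invariant function on $\dF^3$. We show that it vanishes.

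Let $\eta,\zeta\sim\nu$ be independent and let $\xi\sim\nu_{\zeta,n}$. As $n\to\infty$, we have $\bar P(\zeta,\xi)\to1$ and $\bar P(\eta,\xi)\to\bar P(\eta,\zeta)$ in probability. So the expectation of $r(\eta,\zeta,\xi)$ tends to $0$.

Now apply $v^{-1}$, where $v$ is the prefix of $\zeta$ of length $n$. Let $s$ be the first letter of $v^{-1}$. The point $v^{-1}\eta$ has law $\nu$, and it begins with $s$ with probability tending to $1$. Given $v$ and $\eta$, the points $v^{-1}\zeta$ and $v^{-1}\xi$ are independent, each with law $\nu$ conditioned not to begin with $s$. So the law of the translated triple converges in total variation to $\nu^3$, conditioned on the first letter of the first point differing from those of the other two. Hence $r=0$ on this set of triples. Its translates cover all triples of distinct points, so $r=0$ almost everywhere.

Fix a typical $\zeta$, so that $\bar P(\eta,\xi)=\bar P(\eta,\zeta)\bar P(\zeta,\xi)$. Change bases by $p(\xi)=P(\zeta,\xi)$ and $p^-(\eta)=P(\eta,\zeta)^{-1}$. The new map $P$ is $p^-(\eta)P(\eta,\xi)p(\xi)^{-1}$, which lies in $N$. By \eqref{eq:P}, the new cocycles satisfy $\bar\alpha^-(v,\eta)=\bar\alpha(v,\xi)$ for almost all $(\eta,\xi)$. So both equal a constant $\pi(v)$, and the cocycle identity makes $\pi$ a homomorphism. Finally, the new $E_\eta$ is $p^-(\eta)Ep(\eta)^{-1}$, by the approximate continuity of $p$.
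\end{proof}

\section{Transference to the compact group}\label{sec:transfer}

In this section we prove Theorem~\ref{thm:transfer}. We keep the objects of Proposition~\ref{prop:cancel}, and let $U\subset K$ be the preimage of the closure of $\pi(S)$.

We first attach an element of $K$ to a random long word. Choose $x\in F$ with $|x|\in I_j$, with probability proportional to $\mu(x)$. Independently choose $\eta,\xi,\omega\sim\nu$, and put
\[
\psi:=P(\eta,x\xi)^{-1}\alpha^-(x,x^{-1}\eta).
\]
Let $\tilde m$ be the limiting law of $(x,\psi)$ on $\Omega\times K$. Since $\psi$ equals $\pi(x)$ modulo $N$, the measure $\tilde m$ is supported on the closed set where $1_S(x)=0$ or $\psi\in U$.

\begin{lemma}\label{lem:limit}
Let $f,f'$ be measurable maps from $\dF$ to separable metric spaces. Then
\[
\bigl(x,f(x\omega),f'(\omega),\alpha(x,\omega)\bigr)\longrightarrow\bigl(x,f(x^+),f'(\omega),\psi P(x^-,\omega)\bigr)
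\]
in law, where on the right $(x,\psi)\sim\tilde m$ and $\omega\sim\nu$ are independent.
\end{lemma}

\begin{proof}
By \eqref{eq:P},
\[
\alpha(x,\omega)=P(\eta,x\omega)^{-1}P(\eta,x\xi)\,\psi\,P(x^{-1}\eta,\omega).
\]
For fixed $n$, with probability tending to $1$, the words $x\omega$, $x\xi$, and $x$ share their first $n$ letters, and so do $x^{-1}\eta$ and $x^{-1}$. The convergence is therefore clear if $f$, $f'$, and the displayed occurrences of $P$ are replaced by locally constant maps. Such maps approximate measurable ones in probability. The errors are uniform in $j$, because each of $(\eta,x\omega)$, $(\eta,x\xi)$, and $(x^{-1}\eta,\omega)$ has law exactly $\nu\times\nu$.
\end{proof}

Let $F$ act on $\Omega\times K$ by $v(x,\psi)=(vx,\alpha(v,x^+)\psi)$. Let $c\colon\Omega\times K\to C$ be the factor map for the $\sigma$-algebra of invariant sets. Since $x^-$ is invariant, it is a function of $c$, which we denote by $c^-$.

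\begin{lemma}\label{lem:product}
The space $(\Omega\times K,\tilde m)$ is conformal. The variables $x^+$, $\psi$, and $c$ are independent, and $\psi$ is Haar distributed.
\end{lemma}

\begin{proof}
For continuous $G$, apply \eqref{eq:change} to $f(x)=\int G(x,\omega,\alpha(x,\omega))\,d\nu(\omega)$. By Lemma~\ref{lem:limit} and the cocycle identity,
\[
\mathbb E\,G\bigl(vx,\omega,\alpha(v,x^+)\psi P(x^-,\omega)\bigr)=\mathbb E\,D_v(x^+)G\bigl(x,\omega,\psi P(x^-,\omega)\bigr).
\]
This extends to bounded measurable $G$. Take $G(x,\omega,g)$ to be a function of $(x,gP(x^-,\omega)^{-1})$. As $(vx)^-=x^-$, we find that $\tilde m$ is conformal.

Now condition on an invariant set of positive measure. Let $g\in K$ be an independent random element with a continuous density. The law of $(x^+,\psi g)$ has a density with respect to the product of $\nu$ and Haar measure. Both measures have Radon--Nikodym derivatives $D_v$, so this density is invariant, and hence constant. Letting $g$ concentrate at the identity finishes the proof.
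\end{proof}

So $\mathcal M:=\dF\times K\times C$, with the product measure, is a factor of $\Omega\times K$. We give it the multiplication of a Rees matrix semigroup,
\[
(\xi,g,c)(\xi',g',c'):=(\xi,gP(c^-,\xi')g',c').
\]
Let $\varphi$ be the conditional expectation of $1_S$ on $\mathcal M$, and put
\[
A(\xi,c):=\{g\in K:\varphi(\xi,g,c)>0\},\qquad W(c_1,c_2):=|A(c_1^-,c_2)|.
\]
Then $\int W\ge\int\varphi=\db(S)$, and $A(\xi,c)\subset U$ up to null sets.

For sets $B_i\subset K$ and elements $\gamma_i\in K$, let $\Phi(B_0;B_1,\gamma_2,B_2,\dotsc,\gamma_n,B_n)$ be the measure of the set of $(g_1,\dotsc,g_n)\in B_1\times\dotsb\times B_n$ with $g_1\gamma_2g_2\dotsb\gamma_ng_n\in B_0$. This is jointly continuous in all its arguments, where the distance between two sets is the measure of their symmetric difference.

\begin{lemma}\label{lem:count}
Let $n\ge2$. For $2\le i\le n$ let $v_i$ be a product of $j_i\ge0$ elements of $S$, where $n+\sum j_i=k$. Let $\Gamma$ be a set of indices with $j_i=0$. Choose $c_1,\dotsc,c_n\in C$ and $\xi_i\in\dF$ for $i\notin\Gamma$ independently at random, and put $\xi_i=c_{i-1}^-$ for $i\in\Gamma$. Then, almost surely,
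\[
\Phi\bigl(A(\xi_1,c_n);A(\xi_1,c_1),\gamma_2,A(\xi_2,c_2),\dotsc,\gamma_n,A(\xi_n,c_n)\bigr)=0
\]
whenever $\gamma_i=P(c_{i-1}^-,v_i\xi_i)\alpha(v_i,\xi_i)$ for $i\notin\Gamma$ and $\gamma_i\in E_{\xi_i}$ for $i\in\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:P}, the function $\psi^{-1}e_i(x)$ is invariant, so $e_i$ is measurable with respect to $\mathcal M$. Let $g$ be the conditional expectation of $1_S-\varphi$ on $\Omega$. Then $g$ is orthogonal to the coordinates of every $e_i$ in almost every $L^2(m_\xi^+)$, so $T(\eta,\xi)g=0$.

For $x\in F$ put $h(x)=\int1_S(xy)g(y)\,dm(y)$. Approximating $g$ in $L^1$ by elements of $\cB$ shows that $h\in\cB$ and that
\[
m(h^2)=\iint\kappa(x,y)h(x)g(y)\,dm\,dm=0.
\]
Conditional expectation on $\mathcal M$ commutes with the action of $F$, as the derivatives $D_v$ are measurable with respect to $\mathcal M$. So, for $x\in S^{k-1}$,
\[
0=\int1_S(xy)1_S(y)\,dm(y)=h(x)+\int_{\mathcal M}\varphi(xy)\varphi(y)\,dy.
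\]
By \eqref{eq:change}, every two-sided translate of $|h|$ has mean zero. It follows that
\begin{equation}\label{eq:zero}
m_{x_1}\dotsb m_{x_{n-1}}\Bigl(1_S(x_1)\dotsb1_S(x_{n-1})\int_{\mathcal M}\varphi(x_1v_2x_2\dotsb x_{n-1}v_ny)\varphi(y)\,dy\Bigr)=0.
\end{equation}

For bounded $f,f'$ on $\mathcal M$ we have
\begin{equation}\label{eq:step}
m_x\Bigl(1_S(x)\int f(xy)f'(y)\,dy\Bigr)=\iint\varphi(z)f(zy)f'(y)\,dz\,dy.
\end{equation}
To see this, regard $f$ and $f'$ as maps from $\dF$ to a ball in $L^2(K\times C)$. The integral on the left is then the average over $\omega$ of a bounded continuous function of $f(x\omega)$, $f'(\omega)$, and $\alpha(x,\omega)$. Apply Lemma~\ref{lem:limit}, and then condition on $\mathcal M$.

The right side of \eqref{eq:step} is $\int ff''$ for a bounded function $f''$ that does not depend on $f$. The same is true of $\int f(v_iy)f'(y)\,dy$. So we may evaluate the means in \eqref{eq:zero} one at a time, from the inside out, to get
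\[
\int_{\mathcal M^n}\varphi(z_1)\dotsb\varphi(z_n)\,\varphi(z_1v_2z_2\dotsb v_nz_n)=0,
\]
where the product is bracketed from the right. This is the lemma for $\Gamma=\varnothing$.

We add the indices of $\Gamma$ one at a time. If $j_i=0$, then $\xi_i$ appears only in $A(\xi_i,c_i)$ and in $\gamma_i=P(c_{i-1}^-,\xi_i)$. For almost all values of the other variables, $\Phi$ vanishes for almost every $\xi_i$, and $A(\cdot,c_i)$ is approximately continuous at $\eta=c_{i-1}^-$. Given $\gamma\in E_\eta$, the definition of $E_\eta$ then provides a sequence of points $\xi_i$ at which $\Phi$ vanishes, with $P(\eta,\xi_i)\to\gamma$ and $A(\xi_i,c_i)\to A(\eta,c_i)$. The continuity of $\Phi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Write $A[c,c']=A(c^-,c')$. We identify $\ta$ and $\tb$ with directed edges on $\{1,2,3\}$. For (b) take $(\ta,\tb)=(12,21)$; by symmetry we need only consider triples with $W_{12}\ge W_{21}$. For (c) take $(\ta,\tb)=(12,23)$ or $(23,12)$. Let $R$ contain those of $\ta\tb$ and $\tb\ta$ in which the first edge ends where the second begins.

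A triple $(c_1,c_2,c_3)$ assigns the set $A[c_i,c_j]$ to the edge $ij$. Let $B$ and $B'$ be the sets assigned to $\ta$ and $\tb$. For almost every triple, $(B,B')$ lies in the support of the distribution of this pair. We show that any such pair of sets of positive measure is admissible with rule $R$, after null sets are removed.

Choose neighbourhoods $O_r$ shrinking to $1$ such that $|B\cap yO_r|/|O_r|\to1$ for almost every $y\in B$. This is possible by passing to a subsequence of an approximate identity. Replace $B$ by a $\sigma$-compact set of such points $y\in U$ with the same measure, and treat $B'$ likewise. For $B_i\in\{B,B'\}$ we then have
\begin{equation}\label{eq:removal}
\Phi(B;B_1,\gamma_2,\dotsc,B_{n-1},\gamma_n,B)=0\quad\Longrightarrow\quad B_1\gamma_2\dotsb B_{n-1}\gamma_nB\cap B=\varnothing.
\end{equation}
Indeed, suppose that $gB$ meets $B$, where $g=y_1\gamma_2\dotsb y_{n-1}\gamma_n$ and $y_i\in B_i$. Then $|gB\cap B|>0$, and this persists when the $y_i$ are moved slightly. Every neighbourhood of $y_i$ meets $B_i$ in positive measure, so $\Phi>0$.

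Fix a pattern $t$, elements $u_p\in U$, and $\varepsilon>0$. The set $Q\subset C^3$ of triples whose pair of sets is within $\varepsilon$ of $(B,B')$ has positive measure. Choose independent random points $c_{i,p}\in C$ for $1\le i\le3$ and $0\le p\le k$. By three applications of H\"older's inequality, with positive probability all triples $(c_{1,p},c_{2,p'},c_{3,p''})$ lie in $Q$.

To a position $p$ where $t_p$ is the edge $ij$, assign $(\xi,c)=(c_{i,p-1}^-,c_{j,p})$. These variables are independent, except that at a cancelling position $\xi$ equals $c^-$ for the preceding $c$. To a position with $t_p=\tu$, assign a word of $S$ whose image under $\pi$ is within $\varepsilon$ of $u_pN$. Apply Lemma~\ref{lem:count} to the positions of types $\ta$ and $\tb$. Here each $v_i$ is the product of the intervening words, and $\Gamma$ consists of the cancelling positions.

We obtain an identity $\Phi=0$ in which each set is within $\varepsilon$ of $B$ or $B'$, according to its type, and the target set is within $\varepsilon$ of $B$. At a cancelling position, $\gamma_i$ ranges over a two-sided translate of $E$ inside $N$. At any other position, $\gamma_i$ equals $\pi(v_i)$ modulo $N$.

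Let $\varepsilon\to0$ along a subsequence on which these elements and the translating elements converge. In the limit $\Phi=0$ holds for $B$ and $B'$ themselves. At a cancelling position, let $J_p$ be the limiting translate of $E$, which is expanding. At any other position of type $\ta$ or $\tb$, the limit of $\gamma_i$ is the product of the intervening elements $u_{p'}$ followed by an element of $N$. Let $J_p$ consist of that element. By \eqref{eq:removal}, $(B,B')$ is admissible. This proves (b) and (c).

For (a), repeat the argument with the pattern $\ta\dotsb\ta$ and with the pair $(B,\gamma)=(A[c_1,c_2],P(c_2^-,c_1^-))$ in place of $(B,B')$. Every $\gamma_i$ now tends to $\gamma$. So $(B\gamma)^{k-1}B\cap B=\varnothing$, and $B\gamma$ is $k$-product-free.
\end{proof}

\section{Constructions}\label{sec:examples}

Let $a,b\in\cA$ be distinct letters. A set that meets every finite-index normal subgroup lies in no periodic $k$-product-free set, since any periodic superset contains $1$.

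\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We give three $k$-product-free sets, none of which lies in a periodic one. They suffice because $1/k>1/(4\rho)$ only for $k\in\{4,5,6,7,9,11,13\}$.

\emph{Density $1/(4\rho)$.} Let $S$ consist of the words that begin and end with letters of $\cA$, rather than their inverses, and in which the number of occurrences of $a^{-1}$ is $1\bmod\rho$. These words multiply without cancellation, so $S$ is $k$-product-free. In a random reduced word, the current letter and the number of occurrences of $a^{-1}$ modulo $\rho$ form an irreducible doubly stochastic Markov chain. So $S$ has density $\frac12\cdot\frac12\cdot\frac1\rho$. It contains $b^na^{-1}b^nab^n$ for all $n\ge1$, and so meets every finite-index normal subgroup.

\emph{Density $1/(k+1)$.} As in the integers, take a homomorphism $F\to\bR/\bZ$ with dense image, and let $S$ be the preimage of the $k$-sum-free arc $\bigl(\frac1{k^2-1},\frac k{k^2-1}\bigr)$. It has density $1/(k+1)$ by Remark~\ref{rmk:haar}. Every finite-index subgroup has dense image, and so meets $S$.

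\emph{Density close to $1/k$, for even $k$.} Consider the dihedral group of order $2k$, generated by involutions $s$ and $t$ with $ts$ of order $k$. The involution $z=(ts)^{k/2}$ is central. Its shortest expressions in $s$ and $t$ are the two alternating ones of length $k$. Define a homomorphism $\chi$ on $F$ by sending $a$ to $t$, $b$ to $s$, and all other letters to $1$.

Fix a large $\ell$. Let $S_1$ be the set of words $w$ of length at least $\ell$ with $\chi(w)\in\{s,z\}$ that neither begin nor end with $a^{\pm\ell}$. Let $x=a^{4\ell+1}$ and $S=S_1\cup\{x\}$. Then $\db(S)\to1/k$ as $\ell\to\infty$.

Suppose that $y_1\dotsb y_ky_0^{-1}=1$ with all $y_i\in S$. Applying $\chi$ gives a trivial product of $k+1$ terms from $\{s,t,z\}$. The number of reflections among them is even, so $z$ occurs an odd number of times. Hence $z$ occurs once, and the other $k$ terms alternate between $s$ and $t$. After a cyclic rotation, the relation reads
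\[
ww'=x^{\pm1}w_1x^{\pm1}\dotsb w_{k/2-1}x^{\pm1},\qquad w,w',w_i\in S_1\cup S_1^{-1}.
\]
Each $w_i$ cancels fewer than $\ell$ letters on either side, and is not a power of $a$. So the reduced form of the right side begins and ends with $a^{\pm3\ell}$. The reduced form of $ww'$ is a prefix of $w$ followed by a suffix of $w'$, one of which has length at least $\ell$. This contradicts the definition of $S_1$. So $S$ is $k$-product-free.

If $\chi(w)\in\{s,z\}$, then $b^nwb^n\in S_1$ for all large even $n$. So any periodic superset of $S$ contains $\chi^{-1}(\{s,z\})$. It then contains $x$, $b$, and $(xb)^{k/2}$, and is not $k$-product-free.
\end{proof}

\begin{proof}[Sharpness in Theorem~\ref{thm:labels}]
For $k=4$, take the preimage of $\{3,4\}$ under a surjection $F\to\bZ/7\bZ$. It is $4$-product-free with density $2/7$. Whenever it contains $w$ it contains $w^8$, so no homomorphism to $\bZ/2\bZ$ maps it to $1$.

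Let $k\ge6$. If $\rho\nmid\rho_2$, take the preimage of $1$ under a surjection $F\to\bZ/\rho_2\bZ$. A coset of index $\rho_2$ cannot lie in one of index $\rho$.

Otherwise $\rho_2=2\rho$. A subgroup $M$ of index two is free of rank $2|\cA|-1>|\cA|$, so not every homomorphism $M\to\bZ/\rho\bZ$ extends to $F$. These homomorphisms form a group generated by the surjective ones, so some surjective $\chi$ does not extend. The set $\chi^{-1}(1)$ is $k$-product-free with density $1/(2\rho)$. It generates $M$, so a homomorphism on $F$ mapping it to $1$ would extend $\chi$.
\end{proof}

\begin{remark}
In the free semigroup on at least two letters, no density below $1/\rho$ forces a $k$-product-free set to come from a finite group. To see this, count subwords as in Brooks's quasimorphisms~\cite{Bro81}. Consider the words of length at least $2\ell$ that neither end with $a^\ell b^i$ nor begin with $a^ib^\ell$ for any $0\le i<\ell$. They form a subsemigroup on which the number of occurrences of $a^\ell b^\ell$ is additive. Those for which this number is $1\bmod\rho$ form a $k$-product-free set. By the Markov chain argument above, now recording the last $2\ell$ letters, its density is $1/\rho-O(2^{-\ell})$. It contains $a^nb^n$ for all $n\ge\ell$, so its image under any homomorphism to a finite group contains $1$.
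\end{remark}

\section{Open problems}\label{sec:open}

We have not determined the threshold for periodicity when $k\in\{5,7,9,11,13\}$. It lies between $1/(k+1)$ and $1/k$. The dihedral construction needs $k$ to be even, and we expect the lower value to be correct.

\begin{conjecture}
Let $k\in\{5,7,9,11,13\}$. Every $k$-product-free set $S\subset F$ with $\db(S)>1/(k+1)$ lies in a periodic $k$-product-free set.
\end{conjecture}

For finitely many $k$, all at most $25$, there is a range of densities in which Theorem~\ref{thm:main} gives a periodic superset but not a coset. To make the description explicit there, one would need to classify the $k$-product-free subsets of finite groups with density between $1/k$ and $2/(k+3)$. This would also give the best threshold in Theorem~\ref{thm:labels} for $k=5$.

\end{document}
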